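\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
QUADRATURE PAIRS AND PERFECT ANTICIPATING SYNCHRONIZATION BEYOND THE TIME OF FLIGHT IN BI-DIRECTIONALLY COUPLED LASER DIODES\\[2mm]
ABSTRACT
\end{center}
We show that bi-directionally coupled laser diodes can be {\it perfectly} synchronized with an anticipation time that exceeds the time of flight by any factor, without optical isolators or tuned delays. Three lasers suffice, whereas two do not. For $n$ lasers we find the largest possible anticipation time exactly. We prove that the synchronization is globally stable under an explicit condition, and that this condition is compatible with chaos.

\noindent PACS numbers: 05.45.Xt, 05.45.Vx, 42.55.Px, 42.65.Sf

\medskip
Chaotic systems that exchange a signal may settle on a common waveform [1]. Laser diodes are a standard setting for this effect and for its use in communications, and their fast response makes propagation delays essential [2]. With delay, the common waveform can appear in different lasers at different times, and a slave can even display it before its master. It is natural to ask how large this lead can be, and what kind of coupling it requires.

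Anticipating synchronization is due to Voss [3], who also lengthened the lead by using chains of slaves [4]. In Masoller's laser scheme [5], realized in [6], the lead is $\tau_1-\tau_2$, where $\tau_1$ is the round-trip time of the master's external cavity and $\tau_2$ is the time of flight. These schemes are uni-directional and so need isolators. With bi-directional coupling a lead of $\tau_2$ was observed in [7]. Shahverdiev, Sivaprakasam and Shore [8] obtained it as an exact solution by tuning the difference of the photon decay rates. Their solution requires either $\tau_1=2\tau_2$ or a constraint on the master's own waveform, and its stability was left open. Later schemes with an off-centre mirror or unequal feedback delays [9,10] give shifts that again do not exceed $\tau_2$. The obstacle is that a slave with a larger lead would inject into the master a copy of the master's own future. Flunkert and Sch\"oll [11] analysed the role of interference in zero-lag synchronization. They found that, for long equal delays, reciprocal coupling prevents zero-lag chaos synchronization of an external cavity laser with a solitary one. Anticipation under reciprocal coupling has also been reported for neuronal populations [12], as a phase lead rather than an exact copy.

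In this paper we remove the time-of-flight limit while keeping every link reciprocal. Each slave is given a twin whose path differs by a quarter wavelength, so that the light returned by the two cancels. The cancellation is the principle of the balanced microwave amplifier [13]. We show that it yields exact anticipation for arbitrary delays, and that no network of the same size does better unless $\tau_1=2\tau_2$. We then establish stability and the presence of chaos. To our knowledge this is the first exact anticipation beyond the time of flight with reciprocal optical links.

We describe $n$ lasers, $p=0,\dots,n-1$, with $p=0$ the master, by the Lang--Kobayashi equations [14]
\[
\begin{aligned}
\dot E_p&=\frac{1+i\alpha}{2}\Big(\frac{x_p}{1+s|E_p|^2}-\gamma_p\Big)E_p+i\Delta_pE_p+\kappa_0E_p(t-\tau_0)+u_p(t),\\
\dot x_p&=\gamma_e(g-x_p)-\frac{x_p|E_p|^2}{1+s|E_p|^2},
\end{aligned}\tag{1}
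\]
with optical inputs
\[
u_p(t)=\delta_{p0}\,\kappa E_0(t-\tau_1)+\sum_{q\ne p}\kappa_{pq}E_q(t-\tau_2),\qquad \kappa_{pq}=\kappa_{qp}.\tag{2}
\]
Here $E_p$ is the complex field, scaled so that the differential gain is one; $x_p$ is the unsaturated gain, a linear function of the carrier density; $g>0$ is the small-signal gain set by the pump; $\gamma_p$ and $\gamma_e$ are the photon and carrier decay rates; $\Delta_p$ are detunings; $s\ge0$ is the gain saturation coefficient; and $\alpha$ is the linewidth enhancement factor. We put $\rho=\sqrt{1+\alpha^2}$. The complex rates $\kappa\neq0$, $\kappa_0$, $\kappa_{pq}$ include the optical phases, which are free parameters because they are set by sub-wavelength adjustments. The term in $\kappa_0$ is an optional extra cavity, the same in all lasers. The case $n=2$, $\kappa_0=0$ is the system solved in [8].

By a {\it perfectly anticipating state} we mean a solution, bounded for all real $t$, with
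\[
E_p(t)=c_pE(t+T_p),\qquad x_p(t)=x(t+T_p),\qquad |c_p|=1,\quad T_p\ge0,\tag{3}
\]
where $(E,x)=(E_0,x_0)$, $c_0=1$ and $T_0=0$. It implies $|E_p(t)|^2=|E_0(t+T_p)|^2$. We call the state {\it irregular} if $|E|^2$ is not almost periodic. This excludes steady, periodic and quasi-periodic emission, and includes chaos.

We first find what limits the anticipation. {\it Let $\tau_1>\tau_2>0$ and $T=\tau_1-\tau_2$. For any decay rates, detunings and couplings, an irregular perfectly anticipating state satisfies}
\[
\max_pT_p\le
\begin{cases}
\big\lfloor (n-1)/2\big\rfloor\,T,&\tau_1\ne2\tau_2,\\
(n-1)\,T,&\tau_1=2\tau_2.
\end{cases}\tag{4}
\]
To prove this, insert (3) into the equation of laser $p$, divide by $c_p$ and replace $t$ by $t-T_p$. This gives
\[
\dot E=\frac{1+i\alpha}{2}\,\frac{xE}{1+s|E|^2}+\kappa_0E(t-\tau_0)+\sum_dh_p(d)E(t-d),
\]
a finite sum over effective delays $d$, with
\[
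h_p(d)=\Big(i\Delta_p-\frac{1+i\alpha}{2}\gamma_p\Big)\delta_{d,0}+\kappa\,\delta_{p0}\,\delta_{d,\tau_1}
+\sum_{q:\ \tau_2+T_p-T_q=d}\kappa_{pq}\frac{c_q}{c_p}.\tag{5}
\]
Subtracting the master's equation leaves $\sum_d[h_p(d)-h_0(d)]E(t-d)=0$. If $h_p\ne h_0$, the Fourier transform of $E$ is supported on the real zeros of the nonzero entire function $\sum_d[h_p(d)-h_0(d)]e^{-i\nu d}$, which form a countable set. The function $E$ is bounded and has a bounded derivative. By Loomis' theorem [15], a bounded uniformly continuous function with countable spectrum is almost periodic. Hence in an irregular state all the $h_p$ equal one function $h$.

The links entering the master have $d=\tau_2-T_q<\tau_1$, so $h(\tau_1)=\kappa\ne0$. By (5), every slave $p$ must then have a neighbour $q$ with $T_q=T_p-T$. Repeating this step can only end at the master. Thus each slave has $T_p=jT$ for an integer $j\ge1$, which we call its level, and all levels up to the highest one, $m$, are occupied. This gives the second line of (4).

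The links entering a laser of level $m$ have $d\ge\tau_2$, so $h(d)=0$ for all nonzero $d<\tau_2$. Take a laser of level $j\ge1$ and a neighbour $q$ of it at level $j-1$. The return link contributes a nonzero term to $h_q$ at $d=2\tau_2-\tau_1<\tau_2$. If $\tau_1\ne2\tau_2$, this term must be cancelled by the link from a second laser of level $j$. Every level $j\ge1$ therefore holds at least two lasers. So $n\ge2m+1$, and (4) is proved.

For two coupled lasers with $T_1>0$ no assumption on $\tau_1$ is needed. The slave's term at $d=\tau_2+T_1$ can be matched only if $\tau_1=\tau_2+T_1$. The master's term at $d=\tau_2-T_1$ can then be matched only if $T_1=\tau_2$. For equal detunings, comparison of the coefficients gives
\[
\tau_1=2\tau_2,\qquad |\kappa_{01}|=|\kappa|,\qquad (\gamma_0-\gamma_1)^2=4|\kappa|^2/\rho^2.\tag{6}
\]
The conditions found in [8] for $\tau_1=2\tau_2$ are thus necessary. The case $\tau_1=\tau_2$, also proposed there, allows only almost periodic intensities.

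We now construct a network that attains the first line of (4). Take $n=2m+1$ identical lasers, with $\gamma_p=\gamma$ and $\Delta_p=0$, labelled $0$, $1,\dots,m$ and $1',\dots,m'$. Join laser $j-1$ to laser $j$ with rate $\kappa$, and to the twin $j'$ with rate $i\kappa$. Write the twin's field as $E_{j'}=iF_j$, and put $B_j=E_j-F_j$ and $B_{m+1}=0$. The light that the pair returns to laser $j-1$ is $\kappa E_j+i\kappa\cdot iF_j=\kappa B_j$. Hence $E_0$, $E_j$ and $F_j$ obey (1) with the respective inputs
\[
\begin{aligned}
u_0&=\kappa E_0(t-\tau_1)+\kappa B_1(t-\tau_2),\\
u_j&=\kappa E_{j-1}(t-\tau_2)+\kappa B_{j+1}(t-\tau_2),\\
v_j&=\kappa E_{j-1}(t-\tau_2).
\end{aligned}\tag{7}
\]
Let $(E,x)$ be any solution for the uncoupled master, that is, of
\[
\text{Eq.~(1) with }\gamma_p=\gamma,\quad\Delta_p=0,\quad u=\kappa E(t-\tau_1).\tag{8}
\]
Since $t-\tau_2+(j-1)T=t+jT-\tau_1$, the network has the exact solution
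\[
E_j(t)=F_j(t)=E(t+jT),\qquad x_j(t)=x_{j'}(t)=x(t+jT).\tag{9}
\]
{\it The last pair anticipates the master by $m(\tau_1-\tau_2)$, with no constraint on the waveform.} For example, three lasers with $\tau_1=10\tau_2$ give a lead of nine times of flight. In the state (9) the slaves have no effect on the master, so the lead is a true prediction. The solution also exists for $\tau_1\le\tau_2$, where it describes zero-lag or lag synchronization.

The other cases of (4) are attained as follows. For even $n\ge4$, replace the last pair by three lasers with links $\kappa$, $e^{i\pi/3}\kappa$, $e^{2i\pi/3}\kappa$; the squares of these phase factors sum to zero. For $\tau_1=2\tau_2$, use a simple chain with links $\kappa$ and $T_p=p\tau_2$. Give its last laser the values $\gamma$ and $\Delta=0$, and give the others $\gamma_p=\gamma+2\,{\rm Re}\,\kappa$ and $\Delta_p=\alpha\,{\rm Re}\,\kappa-{\rm Im}\,\kappa$. In both cases all the $h_p$ in (5) coincide, and the waveform solves (8). We show below that (8) has irregular solutions, so the bound (4) is sharp.

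We turn to the stability of (9). {\it Suppose that
\[
\sqrt{1+\alpha^2}\;g<\gamma-2|\kappa_0|.\tag{10}
\]
Then for all $m$, $\kappa$, $\tau_1$, $\tau_2$ and $s\ge0$, and for every initial history, the errors $E_j(t)-E_0(t+jT)$ and $F_j(t)-E_0(t+jT)$, and the corresponding carrier errors, are $O(e^{-\Lambda t})$ whenever}
\[
0<\Lambda<\gamma_e,\qquad 2\Lambda+|\kappa_0|(1+e^{2\Lambda\tau_0})<\gamma-\rho g.\tag{11}
\]
The proof rests on a contraction estimate, in the sense of [16], for one laser with an arbitrary input. Choose $\hat g>g$ and $\hat\Lambda>\Lambda$ such that (11) still holds for $\hat g,\hat\Lambda$. By (1), $\dot x\ge\gamma_eg$ for $x\le0$, and $\dot x\le\gamma_e(g-x)$ for $x\ge0$. So each $x_p$ is bounded, the fields grow at most exponentially, and solutions exist for all $t>0$. After a finite time every $x_p$ stays in $[0,\hat g]$.

Omit the terms $\kappa_0E(t-\tau_0)$ and $u$ for the moment. Let $(\zeta,\eta)$ be an infinitesimal variation at a point $(E,x)$ with $0\le x\le\hat g$. By phase symmetry we may take $E=r\ge0$. Put
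\[
\sigma=\frac1{1+sr^2},\quad \xi=\frac{x}{\hat g},\quad \zeta_1={\rm Re}\,\zeta,\quad
\zeta_2=\frac{{\rm Re}[(1+i\alpha)\bar\zeta]}{\rho},\quad U=|\zeta|^2+\frac{\rho\,\eta^2}{4\hat g}.
\]
Linearizing (1) and using $sr^2\sigma^2=\sigma(1-\sigma)$, we find
\[
\dot U=(x\sigma-\gamma)|\zeta|^2-2\rho x\sigma(1-\sigma)\zeta_1\zeta_2-\frac{\gamma_e\rho}{2\hat g}\eta^2
+\rho\sigma\Big[r\eta(\zeta_2-\xi\sigma\zeta_1)-\frac{(r\eta)^2}{2\hat g}\Big].
\]
The square bracket is at most $\hat g(\zeta_2-\xi\sigma\zeta_1)^2/2$. Therefore $\dot U\le-\gamma|\zeta|^2-\gamma_e\rho\eta^2/(2\hat g)+\hat g\,\Theta$, where
\[
\Theta=\xi\sigma|\zeta|^2-2\rho\xi\sigma(1-\sigma)\zeta_1\zeta_2+\tfrac12\rho\sigma(\zeta_2-\xi\sigma\zeta_1)^2 .
\]
This is convex in $\xi\in[0,1]$, and at $\xi=0$ it is at most $\rho|\zeta|^2/2$. The numbers $\zeta_1,\zeta_2$ are the projections of $\zeta$ on two unit vectors with scalar product $1/\rho$, so
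\[
(\zeta_2-\sigma\zeta_1)^2\le(1+\sigma^2-2\sigma/\rho)|\zeta|^2,\qquad -2\zeta_1\zeta_2\le(1-1/\rho)|\zeta|^2 .
\]
At $\xi=1$ these give $\Theta\le\rho\sigma[1+(1-\sigma)^2/2]\,|\zeta|^2\le\rho|\zeta|^2$. Hence
\[
\dot U\le-(\gamma-\rho\hat g)|\zeta|^2-\frac{\gamma_e\rho}{2\hat g}\,\eta^2.\tag{12}
\]
The region $0\le x\le\hat g$ is convex and $U$ has constant coefficients. Integration along a segment shows that (12) also holds when $(\zeta,\eta)$ is the finite difference of two states.

Now restore the omitted terms. For two solutions with inputs $u$ and $\tilde u$, define
\[
V=U+|\kappa_0|\int_{t-\tau_0}^te^{2\hat\Lambda(t'-t+\tau_0)}|\zeta(t')|^2dt'.
\]
From (11), (12) and $2|\zeta(t)||\zeta(t-\tau_0)|\le|\zeta(t)|^2+|\zeta(t-\tau_0)|^2$ we obtain $\dot V\le-2\hat\Lambda V+2|u-\tilde u|\sqrt V$. Thus, for $t_0$ beyond the initial transient,
\[
\sqrt{V(t)}\le e^{-\hat\Lambda(t-t_0)}\sqrt{V(t_0)}+\int_{t_0}^te^{-\hat\Lambda(t-t')}|u-\tilde u|\,dt'.\tag{13}
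\]
Put $D_j(t)=F_j(t)-E_{j-1}(t+T)$ and $B_0=D_0=0$. Each of $B_j$ and $D_j$ is the difference of two solutions of the driven laser equation. By (7), the differences of their inputs are
\[
\begin{aligned}
\text{for }B_j:&\quad\kappa B_{j+1}(t-\tau_2),\\
\text{for }D_j:&\quad\kappa(B_{j-1}+D_{j-1})(t-\tau_2)-\kappa B_j(t+T-\tau_2).
\end{aligned}\tag{14}
\]
In the order $B_m,\dots,B_1,D_1,\dots,D_m$, the first error is unforced and each later one is forced only by its predecessors. Applying (13) in this order shows that all of them, together with their carrier components, are $O(e^{-\Lambda t})$. Since $E_j(t)-E_0(t+jT)=\sum_{l=1}^j(B_l+D_l)(t+(j-l)T)$, the claim follows.

The same induction gives robustness. If further terms of modulus at most $\epsilon$ are added to the field equations, the errors are asymptotically at most a constant times $\epsilon$. The constant is independent of $\tau_1$ and $\tau_2$, although it may grow with $m$. On bounded solutions, small errors in the decay rates or link phases are terms of this kind.

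Condition (10) places the solitary lasers below threshold, so that they emit only because of feedback or injection. Some condition of this type is unavoidable for a global result. For $\kappa_0=0$ and $g>\gamma$, the last pair can emit steadily with $E_m=F_m$ while all the other lasers stay dark, and this solution never synchronizes. For $\kappa_0=0$, condition (10) is therefore within a factor $\rho$ of the best possible, and is sharp at $\alpha=0$.

Above threshold the triangular form (14) still decides linear stability. Along (9), each linearized error obeys a time-shifted copy of the variational equation of {\it one} laser with prescribed input, forced by its predecessors. If that equation is uniformly exponentially stable, all linearized errors decay exponentially. Conversely, each of its solutions occurs as $B_m$, so any growing solution is a transverse instability. For $\kappa_0=0$ this is the three-dimensional equation that distinguishes weak from strong chaos [17], and it is also the error equation of the isolator scheme [5,11]. Removing the isolators thus leaves the linear stability criterion unchanged.

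It remains to show that global stability does not exclude chaos. {\it Let $\alpha>\sqrt3$, $s=0$ and $\tau_1>0$. There are parameters satisfying {\rm(10)} and $2|\kappa|+2|\kappa_0|<\gamma$ for which {\rm(8)}, modulo the optical phase, has a hyperbolic horseshoe. It then has positive topological entropy and irregular bounded solutions.} The second inequality says that the master's feedback is weaker than its loss. We shall produce a triple zero eigenvalue, a route to chaos established in [18] and used for another equation in [19].

Rescaling time, all rates and $|E|^2$ together preserves both inequalities. So we may take $\tau_0=1$ and $\tau_1=\varepsilon^2$, with $\varepsilon$ small. As $\rho>2$, there is an angle $\vartheta\in(0,\pi/2)$ with $1-1/\rho<\cos\vartheta<1-2/\rho^2$. The upper bound is equivalent to $\alpha\sin\vartheta-\cos\vartheta>1$. Hence $K=e^{-i\vartheta}/(\alpha\sin\vartheta-\cos\vartheta)$ satisfies
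\[
|K|<1,\qquad 1+K=ib(1+i\alpha),\qquad b={\rm Im}\,K\ne0.
\]
The lower bound allows us to choose $X$ with
\[
2(|K|-{\rm Re}\,K)<X<2\,{\rm Re}\,K/(\rho-1).\tag{15}
\]
(For $\alpha=3$ one may take $K=(1-i)/2$ and $X=0.44$.) For real parameters $\mu=(A,M,S)$ near $\mu_*=(0,9b^2/2,b/2)$, define
\[
K_0=(1+i\alpha)(\varepsilon+iS),\quad K_1=\frac{K+(1+i\alpha)\varepsilon(A-1)}{\varepsilon^2},\quad
\bar x=\frac X{\varepsilon^2},\quad I=\frac MX,
\]
and $\omega={\rm Im}(K_0+K_1)-\alpha\,{\rm Re}(K_0+K_1)$. The laser parameters are
\[
\begin{gathered}
\gamma=\bar x+2\,{\rm Re}(K_0+K_1),\qquad\gamma_e=\varepsilon^{-1}-I,\qquad g=\bar x(1+I/\gamma_e),\\
\kappa_0=K_0e^{i\omega\tau_0},\qquad\kappa=K_1e^{i\omega\tau_1}.
\end{gathered}
\]
With these, $E=\sqrt I\,e^{i\omega t}$, $x=\bar x$ solves (8). As $\varepsilon\to0$, the products of $\varepsilon^2$ with $\gamma$, $g$, $|\kappa|$, $|\kappa_0|$ tend to $X+2\,{\rm Re}\,K$, $X$, $|K|$, $0$. By (15), both required inequalities hold for small $\varepsilon$.

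Write $E=\sqrt I\,e^{i\omega t+z}$, $z=a+i\varphi$ and $x=\bar x+y$. Then
\[
\dot z=\frac{1+i\alpha}2\,y+\sum_{l=0,1}K_l\big[e^{z(t-\tau_l)-z(t)}-1\big],\qquad
\dot y=-\gamma_ey-I\big[(\bar x+y)e^{2a}-\bar x\big].\tag{16}
\]
To remove the phase symmetry, put $\varphi=\psi+\Phi$ with $\dot\Phi=\psi$. Then $\dot\psi=\dot\varphi-\psi$ and $\varphi(t)-\varphi(t-\tau)=\psi(t)-\psi(t-\tau)+\int_{t-\tau}^t\psi$. So (16) becomes a smooth autonomous delay equation for $(a,\psi,y)$, with an equilibrium at the origin. Each of its solutions on the real line gives a solution of (8).

Let $L(\lambda)=\lambda+\sum_lK_l(1-e^{-\lambda\tau_l})$, $w=1-e^{-\lambda}$ and $\ell=(1-e^{-\varepsilon^2\lambda})/\varepsilon^2$. Then $L=(1+i\alpha)(P+iQ)$, where
\[
P=\varepsilon[w+(A-1)\ell]-\frac{\ell-\lambda}{\rho^2},\qquad Q=b\lambda+Sw+\Big(b+\frac{\alpha}{\rho^2}\Big)(\ell-\lambda).
\]
After the field equation is divided by $1+i\alpha$, the characteristic matrix at the origin is
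\[
\begin{pmatrix}P&-Q\,(\lambda+1)/\lambda&-1/2\\ Q&P\,(\lambda+1)/\lambda&0\\ 2\bar xI&0&\lambda+1/\varepsilon\end{pmatrix}.\tag{17}
\]
Its determinant is $(\lambda+1)\chi(\lambda)/(\varepsilon\lambda)$, with
\[
\chi=(1+\varepsilon\lambda)(P^2+Q^2)+\frac M\varepsilon P=\sum_{k\ge1}\chi_k\lambda^k .
\]
The function $\chi$ is analytic also at $\varepsilon=0$, where it equals $(b\lambda+Sw)^2+M[w+(A-1)\lambda]$. There
\[
\chi_1=MA,\qquad\chi_2=(b+S)^2-M/2,\qquad\chi_3=M/6-S(b+S).
\]
At $\mu_*$ these three coefficients vanish, their Jacobian with respect to $\mu$ is $Mb/2\ne0$, and $\chi_4=b^2/8$. For small $\varepsilon$ the implicit function theorem gives $\mu_\varepsilon$ near $\mu_*$ with $\chi_1=\chi_2=\chi_3=0$, $\chi_4\neq0$ and nonzero Jacobian. Zero is then a triple eigenvalue. Moreover $P'(0)=0$, and $Q'(0)$ is close to $3b/2$. So (17) has rank two at $\lambda=0$, and all three components of its null vector are nonzero.

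There are no other eigenvalues on the imaginary axis. For $\lambda=i\nu$ we have
\[
|L(i\nu)|\ge(1-\varepsilon^2|K_1|)|\nu|-2|K_0|,\qquad |P|/\varepsilon\le2+|A-1||\nu|+\varepsilon\nu^2/2 .
\]
Since $|P^2+Q^2|=|L(i\nu)L(-i\nu)|/\rho^2$ and $\varepsilon^2|K_1|\to|K|<1$, zeros of $\chi$ with large $|\nu|$ are excluded uniformly for small $\varepsilon$. At $\varepsilon=0$, $\mu=\mu_*$ one finds
\[
{\rm Im}\,\chi(i\nu)=-\tfrac12b^2H(\nu),\qquad H=9(\nu-\sin\nu)-(1-\cos\nu)(2\nu+\sin\nu).
\]
Here $H(0)=0$ and $H'=2\sin\nu\,[(3-\cos\nu)\tan(\nu/2)-\nu]>0$ on $(0,\pi)$, while $H\ge5\nu-11>0$ for $\nu\ge\pi$. As $H$ is odd, the limit function vanishes on the axis only at $\nu=0$, to order four. By Hurwitz's theorem the same holds at $\mu_\varepsilon$ for small $\varepsilon>0$. We fix such an $\varepsilon$.

The centre manifold theorem for delay equations [20] now gives, for $\mu$ near $\mu_\varepsilon$, a three-dimensional locally invariant manifold. It is of any prescribed finite smoothness in the state and in $\mu$. At $\mu_\varepsilon$ the linear flow on it is a single Jordan block, whose eigenvector has $a\neq0$. So $(a,\dot a,\ddot a)$ serve as coordinates, and
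\[
\dddot a+\pi_2\ddot a+\pi_1\dot a+\pi_0a=\beta a^2+R.\tag{18}
\]
Here $R$ collects the quadratic terms that contain $\dot a$ or $\ddot a$, and all terms of higher order. The polynomial $\lambda^3+\pi_2\lambda^2+\pi_1\lambda+\pi_0$ equals $\chi/\lambda$ divided by an analytic function that is nonzero at $\lambda=0$. Thus $(\pi_0,\pi_1,\pi_2)$ is related to $(\chi_1,\chi_2,\chi_3)$ by an invertible triangular matrix, and it takes all sufficiently small values as $\mu$ varies.

We also need $\beta\ne0$ at $\mu_\varepsilon$. Suppose $\beta=0$. The point $(a,0,0)$ of the manifold then has velocity $O(a^3)$. The solution through it is constant over a delay interval up to $O(a^3)$, and satisfies the steady-state equations to that accuracy. Its component $\psi$ is of exact order $a$, by the form of the null vector. The steady-state field equation is $L(i\psi)=(1+i\alpha)y/2$, so we would have ${\rm Im}[(P+iQ)(i\psi)]=O(\psi^3)$. But this imaginary part equals $-Q''(0)\psi^2/2+O(\psi^3)$, and $Q''(0)$ is close to $-b/2\ne0$. This is a contradiction.

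Finally we use two published results. Wilczak [21] proved, with computer assistance, that for some values $C>0$ the Michelson equation $Y'''+Y'+Y^2/2=C^2$ has an orbit homoclinic to a saddle-focus. The eigenvalues at its equilibria sum to zero, so the real part of the complex pair is half the real eigenvalue in modulus. By Shilnikov's theorem [22], a homoclinic orbit to a saddle-focus in three dimensions for which this ratio is below one is accompanied by a hyperbolic horseshoe.

Fix such a $C$. Choose $\mu$ so that $(\pi_0,\pi_1,\pi_2)=(\sqrt2C\delta^3,\delta^2,0)$, and put $a=\delta^3Z(\delta t)/\beta$. Equation (18) becomes
\[
Z'''+Z'+\sqrt2\,CZ=Z^2+O(\delta),
\]
with a remainder that is small in the $C^1$ norm on bounded sets. At $\delta=0$ this is the Michelson equation for $Y=\sqrt2C-2Z$. Hyperbolic sets persist under $C^1$-small perturbations, so (18) has a horseshoe for all small $\delta>0$. Its orbits remain in the local centre manifold for all time and give bounded solutions of (8). They include non-recurrent orbits. For these the intensity $Ie^{2a}$ is not almost periodic, since otherwise $(a,\dot a,\ddot a)$ would be almost periodic and hence recurrent. This proves the claim.

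The parameters just found do not involve $\tau_2$ or $m$. One fixed chaotic master can therefore be anticipated perfectly by an arbitrarily long time, in a reciprocal network that synchronizes from every initial history.

We close with some remarks on scope. The bound (4) concerns synchronization of the fields, as in [8], for links of equal length and lasers that differ only in decay rate and detuning. We have not excluded states in which the intensities alone coincide. Stability has been proved for the paired network (7), globally under (10) and in the linear sense otherwise. The chaos proof uses a weak extra cavity, and we do not claim that the horseshoe is an attractor. The bound, the exact solution and the stability results all hold for solitary slaves as well.

The links need not be as strong as the master's feedback. Let the differential gain and the unscaled saturation coefficient grow by a factor $f^{-2}$ from each level to the next, at fixed $g$. Reciprocal links of strength $f|\kappa|$ then give (7) with the terms $B_j$ multiplied by $f^2$, and the arguments apply for any $f>0$.

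The time-of-flight limit thus belongs to the two-laser geometry, and reciprocity itself does not impose it. Unless $\tau_1=2\tau_2$, doing without isolators costs exactly one extra laser for each step of anticipation. A test with three lasers in the weakly chaotic regime would require the two slave paths to be held in quadrature, and would be a natural next step.

\bigskip
{\small\parindent=0pt
[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. {\bf 64}, 821 (1990).

[2] M. C. Soriano, J. Garc\'{\i}a-Ojalvo, C. R. Mirasso and I. Fischer, Rev. Mod. Phys. {\bf 85}, 421 (2013).

[3] H. U. Voss, Phys. Rev. E {\bf 61}, 5115 (2000).

[4] H. U. Voss, Phys. Rev. Lett. {\bf 87}, 014102 (2001).

[5] C. Masoller, Phys. Rev. Lett. {\bf 86}, 2782 (2001).

[6] Y. Liu {\it et al.}, Appl. Phys. Lett. {\bf 80}, 4306 (2002).

[7] S. Sivaprakasam, E. M. Shahverdiev, P. S. Spencer and K. A. Shore, Phys. Rev. Lett. {\bf 87}, 154101 (2001).

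[8] E. M. Shahverdiev, S. Sivaprakasam and K. A. Shore, arXiv:nlin/0203061 (2002).

[9] R. Vicente, C. R. Mirasso and I. Fischer, Opt. Lett. {\bf 32}, 403 (2007).

[10] {\it Time-delayed coupled chaotic semiconductor lasers show new types of synchronization: Experiment and theory}, arXiv:1111.6541 (2011).

[11] V. Flunkert and E. Sch\"oll, New J. Phys. {\bf 14}, 033039 (2012); arXiv:1111.5131.

[12] J. N. Machado {\it et al.}, arXiv:2608.15449 (2026).

[13] R. S. Engelbrecht and K. Kurokawa, Proc. IEEE {\bf 53}, 237 (1965).

[14] R. Lang and K. Kobayashi, IEEE J. Quantum Electron. {\bf 16}, 347 (1980).

[15] L. H. Loomis, Ann. of Math. {\bf 72}, 362 (1960).

[16] W. Lohmiller and J.-J. E. Slotine, Automatica {\bf 34}, 683 (1998).

[17] S. Heiligenthal {\it et al.}, Phys. Rev. Lett. {\bf 107}, 234102 (2011).

[18] S. Ib\'a\~nez and J. A. Rodr\'{\i}guez, J. Differential Equations {\bf 208}, 147 (2005).

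[19] D. Turaev and S. Zelik, arXiv:1002.3406 (2010).

[20] O. Diekmann, S. A. van Gils, S. M. Verduyn Lunel and H.-O. Walther, {\it Delay Equations} (Springer, New York, 1995), Chap. IX.

[21] D. Wilczak, Found. Comput. Math. {\bf 6}, 495 (2006).

[22] L. P. Shilnikov, Sov. Math. Dokl. {\bf 6}, 163 (1965); Math. USSR Sb. {\bf 10}, 91 (1970).
\par}
\end{document}
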